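\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[cm]{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\title{Recognizing simple-triangle graphs in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simple-triangle graphs are the intersection graphs of triangles that have their apices on one line and their bases on a parallel line. The fastest known algorithm for recognizing them takes $O(nm)$ time on a graph with $n$ vertices and $m$ edges. We give a deterministic algorithm that takes $O(n+m)$ time and constructs the triangles when they exist. It rests on a characterization of these graphs by transitive orientations of an auxiliary graph on the endpoints of the vertices. We obtain two further results. Trapezoid graphs can be recognized in $O(n+m)$ time, which improves the $O(n^2)$ bound of Ma and Spinrad, and isomorphism of simple-triangle graphs can be decided in polynomial time.
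\end{abstract}
\maketitle

\section{Introduction}
Fix two parallel lines $L_1$ and $L_2$. An interval on $L_1$ and an interval on $L_2$ span a trapezoid, and the intersection graphs of such trapezoids are the \emph{trapezoid graphs}~\cite{CK87,DGP88}. If every interval on $L_1$ is a single point, we obtain the \emph{simple-triangle graphs}, or \emph{PI graphs}, of Corneil and Kamula~\cite{CK87}. They include the interval graphs and the permutation graphs, and both of these subclasses can be recognized in linear time~\cite{BL76,MS99}. For trapezoid graphs, the best bound known to us is the $O(n^2)$ bound of Ma and Spinrad~\cite{MS94}. Recognition is NP-complete for two other classes in this range, the triangle graphs~\cite{Mertzios12} and the bounded tolerance graphs~\cite{MSZ11}.

The first polynomial-time recognition algorithm for simple-triangle graphs is due to Mertzios~\cite{Mertzios15}. It takes $O(n^2\overline{m})$ time, where $\overline{m}$ is the number of non-edges. Takaoka simplified it~\cite{Takaoka20a} and then, using his characterization by vertex orderings~\cite{Takaoka18}, reached $O(nm)$ time~\cite{Takaoka20}. We know of no later improvement. The paper~\cite{Takaoka20} asks whether the bound can be lowered, and whether isomorphism of simple-triangle graphs can be decided in polynomial time. For trapezoid graphs, isomorphism is as hard as for general graphs~\cite{Takaoka15}; see also~\cite{Uehara14}.

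We answer both questions. Our main result is that simple-triangle graphs can be recognized, and a representation constructed, in $O(n+m)$ time (Theorem~\ref{thm:main}). The first half of the algorithm recognizes trapezoid graphs within the same bound (Theorem~\ref{thm:trapezoid}). The characterization behind the second half also leads to a polynomial-time isomorphism test (Theorem~\ref{thm:iso}).

We build on two earlier ideas. One is the reduction from interval dimension to dimension, due to Cogis~\cite{Cogis82} and to Felsner, Habib, and M\"ohring~\cite{FHM94}; our endpoint order is a version of their construction. The other, which we take from~\cite{Takaoka20a,Takaoka20}, is to solve a 2CNF formula that ignores acyclicity and to repair the solution afterwards. Three things are new. We compute the endpoint order from suborders whose squared sizes sum to $O(n+m)$. (In a similar spirit, McConnell~\cite{McConnell03} makes a quadratic test of neighborhood containment linear for circular-arc graphs.) We write the formula with $O(n+m)$ clauses. Finally, we show that the repair needs only to choose a first and a last child at certain nodes of a modular decomposition.

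Section~\ref{sec:algorithm} describes the algorithm, and Section~\ref{sec:correctness} proves it correct. Section~\ref{sec:iso} treats isomorphism, and Section~\ref{sec:conclusion} lists some remaining problems.

\section{The recognition algorithm}\label{sec:algorithm}
\subsection{Preliminaries}

\paragraph{Notation}
Graphs are finite and simple and are given by adjacency lists. Running times refer to the usual RAM with words of $O(\log n)$ bits. The input graph is $G=(V,E)$, with $n$ vertices and $m$ edges, and $\overline{G}$ is its complement. Partial orders are strict. For a partial order $P=(V,<)$, let
\[
D(x)=\{a\colon a<x\},\qquad U(x)=\{b\colon x<b\}.
\]
The \emph{incomparability graph} of $P$ joins two distinct elements when they are incomparable. Thus the orders with incomparability graph $G$ are the transitive orientations of $\overline{G}$. In an orientation of a graph, $p\to q$ means that $pq$ is an edge and is directed from $p$ to $q$. Points of the plane are compared coordinatewise.

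\paragraph{Comparability graphs and modules}
A \emph{module} of a graph is a nonempty vertex set $M$ such that each vertex outside $M$ is adjacent to all or none of $M$. The modules that are nested with or disjoint from every other module form the \emph{modular decomposition tree}. Its root is the whole vertex set and its leaves are the singletons. A graph and its complement have the same tree. The \emph{quotient} at an internal node $M$ is obtained from the subgraph induced by $M$ by contracting each child to a vertex. An edge \emph{belongs to} the smallest node containing both its ends.

\begin{theorem}[Gallai~\cite{Gallai67}]\label{thm:gallai}
Each quotient is complete, edgeless, or prime (it has at least four vertices and only trivial modules), and we name the nodes accordingly. No child of an edgeless node is edgeless. An orientation of the graph is transitive if and only if, at each node, all edges between any two children have the same direction and the resulting orientation of the quotient is transitive. A prime graph with a transitive orientation has exactly two, and each is the reversal of the other.
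\end{theorem}

Applying this to the complement gives the following property of the incomparability graph of an order.
\begin{itemize}
\item[($*$)] An element outside a node $M$ of the tree is above all of $M$, below all of $M$, or incomparable with all of $M$.
\end{itemize}

\begin{theorem}[McConnell and Spinrad~\cite{MS99}]\label{thm:MS99}
The following can be computed in time linear in the size of a graph: its modular decomposition tree; a transitive orientation of the graph, provided one exists; and a linear extension of a transitive orientation of its complement, provided one exists.
\end{theorem}

\paragraph{Representations}
A \emph{trapezoid representation} of $P$ assigns to each $x\in V$ an interval $[\ell_i(x),r_i(x)]$ on $L_i$, for $i=1,2$, so that
\begin{equation}\label{eq:rep}
x<y \iff r_1(x)<\ell_1(y)\ \text{ and }\ r_2(x)<\ell_2(y).
\end{equation}
It is a \emph{triangle representation} if $\ell_1=r_1$. Orders with a triangle representation are called \emph{linear-interval orders}. Two trapezoids are disjoint exactly when one lies to the left of the other. Hence trapezoid graphs and simple-triangle graphs are the incomparability graphs of the orders with the respective representations.

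\begin{theorem}[\cite{HKM91,COS08}]\label{thm:invariance}
If $G$ is a trapezoid graph, then every transitive orientation of $\overline{G}$ has a trapezoid representation. If $G$ is a simple-triangle graph, then every transitive orientation of $\overline{G}$ has a triangle representation.
\end{theorem}

\begin{theorem}[Ma and Spinrad~\cite{MS94}]\label{thm:MS94}
Given the matrix of a $k$-element order that has a trapezoid representation, functions $\ell_i,r_i$ satisfying~\eqref{eq:rep} can be computed in $O(k^2)$ time.
\end{theorem}

Their algorithm covers the bipartite graph of pairs $(a,b)$ with $a\not<b$ by two chain graphs. In the $i$th of these, one takes $r_i(a)$ to be the degree of $a$, and $\ell_i(b)$ to be the rank of $b$ by decreasing degree.

\paragraph{The endpoint order}
Give each $x\in V$ two formal \emph{endpoints} $x^-$ and $x^+$, and put
\[
A(x^-)=D(x),\qquad A(x^+)=\bigcap_{b\in U(x)}D(b),
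\]
where an empty intersection is $V$.

\begin{claim}\label{claim:basic}
We have $A(x^-)\subsetneq A(x^+)$. For every endpoint $p$, we have $x\in A(p)$ if and only if $A(x^+)\subseteq A(p)$. Moreover,
\begin{enumerate}
\item[(a)] $A(x^+)\not\subseteq A(y^-)$ if and only if $x\not<y$;
\item[(b)] $A(x^-)\not\subseteq A(y^-)$ if and only if there is $a<x$ with $a\not<y$;
\item[(c)] $A(x^+)\not\subseteq A(y^+)$ if and only if there is $b>y$ with $x\not<b$;
\item[(d)] $A(x^-)\not\subseteq A(y^+)$ if and only if there are $a<x$ and $b>y$ with $a\not<b$.
\end{enumerate}
\end{claim}
\begin{proof}
Transitivity gives $D(x)\subseteq A(x^+)$, and $x\in A(x^+)\setminus D(x)$. Each $A(p)$ is an intersection of sets $D(b)$. If $x\in A(p)$, then all these $b$ are in $U(x)$, so $A(x^+)\subseteq A(p)$. The converse holds since $x\in A(x^+)$. This equivalence gives (a) and (c), while (b) and (d) restate the definitions.
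\end{proof}

Fix a list of the $2n$ endpoints in which every $x^+$ precedes every $y^-$. The \emph{endpoint order} is defined by $p\prec q$ if $A(p)\subsetneq A(q)$, or if $A(p)=A(q)$ and $p$ precedes $q$ in the list. By Claim~\ref{claim:basic},
\begin{equation}\label{eq:prec}
x^-\prec x^+,\qquad\text{and}\qquad x^+\prec y^-\iff x<y.
\end{equation}
Let $H$ be the incomparability graph of $\prec$. So $p$ and $q$ are adjacent in $H$ when neither of $A(p)$, $A(q)$ contains the other. If $x<y$, then $x^-\prec x^+\prec y^-\prec y^+$. Hence each edge of $H$ joins endpoints of two adjacent vertices of the incomparability graph $G$ of $P$, and $H$ has at most $4m$ edges.

Let $T$ be a transitive orientation of $H$. Adding $T$ to $\prec$ gives a linear order, and so does adding the reversal of $T$~\cite{DM41}. The \emph{ranks} $\pi_1(p),\pi_2(p)\in\{1,\dots,2n\}$ of $p$ with respect to $T$ are its positions in these two orders. Thus
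\begin{equation}\label{eq:ranks}
\begin{aligned}
p\prec q&\iff \pi_1(p)<\pi_1(q)\ \text{ and }\ \pi_2(p)<\pi_2(q),\\
p\to q&\iff \pi_1(p)<\pi_1(q)\ \text{ and }\ \pi_2(p)>\pi_2(q).
\end{aligned}
\end{equation}
By~\eqref{eq:prec}, the intervals $[\pi_i(x^-),\pi_i(x^+)]$ form a trapezoid representation of $P$.

\subsection{The recognition algorithm}
An \emph{obstruction} in an orientation of $H$ is a triple $(y,q,q')$, consisting of a vertex $y\in V$ and two endpoints, such that
\[
y^-\to q,\qquad q\prec q',\qquad q'\to y^+.
\]
Obstructions play the role that $\Delta$-obstructions play in~\cite{Takaoka20}. Call an orientation of $H$ \emph{regular} if all edges between any two children of a node have the same direction and every prime quotient is oriented transitively. At a complete node, a regular orientation may induce an arbitrary tournament on the children. Transitive orientations are regular by Theorem~\ref{thm:gallai}.

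\begin{theorem}\label{thm:char}
For a partial order $P$, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is a linear-interval order.
\item[(ii)] $H$ has a regular orientation without obstructions.
\item[(iii)] $H$ has a transitive orientation without obstructions.
\end{enumerate}
\end{theorem}

The algorithm in Figure~\ref{fig:algorithm} tests (ii) and then passes through (iii) to (i). Theorem~\ref{thm:char} and the claims quoted below are proved in Section~\ref{sec:correctness}.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{lp{0.78\textwidth}}
\textbf{Input:}& A graph $G$.\\
\textbf{Output:}& Triangles representing $G$, or a rejection if there are none.\\
\textbf{Step 1:}& Find a transitive orientation $P$ of $\overline{G}$, stored as a linear extension.\\
\textbf{Step 2:}& Construct $H$ by applying Theorem~\ref{thm:MS94} to small suborders of $P$.\\
\textbf{Step 3:}& Find the modular decomposition tree of $H$, a transitive orientation $T_0$ of $H$, and its ranks.\\
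\textbf{Step 4:}& Solve a 2CNF formula to find a regular orientation $T$ of $H$ without obstructions. Reject if there is none.\\
\textbf{Step 5:}& At each complete node, replace the tournament on the children by a linear order. Put the source of the tournament first if it has one, put the sink last if it has one, and order the other children arbitrarily. Call the result $T'$.\\
\textbf{Step 6:}& Construct triangles from the ranks of $T'$. Output them if their intersection graph is $G$, and reject otherwise.
\end{tabular}}
\caption{Recognition of simple-triangle graphs in linear time.}\label{fig:algorithm}
\end{figure}

\paragraph{Details of the algorithm}
We first assume that $G$ is a trapezoid graph, and we remove this assumption at the end. All sorting is radix sorting of integers of size $O(n+m)$, and many lists are sorted together.

\textbf{Step 1} uses Theorem~\ref{thm:MS99} to obtain a linear extension $\sigma\colon V\to\{1,\dots,n\}$ of $P$. Then $x<y$ exactly when $\sigma(x)<\sigma(y)$ and $xy\notin E$. In particular, $|D(x)|$ and $|U(x)|$ can be found by scanning the neighbors of $x$. By Theorem~\ref{thm:invariance}, $P$ has a trapezoid representation.

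In \textbf{Step 2}, we assign to each vertex the interval
\[
J(x)=\bigl[\,|D(x)|+1,\ n-|U(x)|\,\bigr],
\]
which contains $\sigma(x)$ and has length $\deg_G(x)$. Number the vertices $v_1,\dots,v_n$ by nondecreasing left ends of these intervals. Let $B_0=\emptyset$ and
\[
B_i=\{v_h\colon h\le i\text{ and $J(v_h)$ contains the left end of $J(v_i)$}\},\qquad \beta_i=|B_i|.
\]
Then $B_i\subseteq B_{i-1}\cup\{v_i\}$, and $1\le\beta_i\le i$ for $i\ge1$. Starting with $i_0=n$, put $i_{j+1}=i_j-\beta_{i_j}$ until $i_s=0$. For $0\le j<s$, let
\[
K_j=B_{i_{j+1}}\cup\{v_i\colon i_{j+1}<i\le i_j\}.
\]
Among $v$ and its neighbors in $G$, let $\lambda(v)$ be a vertex whose interval has the smallest right end, and let $\rho(v)$ be one whose interval has the largest left end. The \emph{windows} are the sets
\[
W_j=K_j\cup\{\lambda(v),\rho(v)\colon v\in K_j\}.
\]
Claim~\ref{claim:size} shows that $\sum_i\beta_i$ and $\sum_j|W_j|^2$ are $O(n+m)$. We obtain each $B_i$ by filtering $B_{i-1}\cup\{v_i\}$, so the windows are found in linear time. Sorting all pairs inside windows together with $E$ gives the matrices of all suborders $P[W_j]$ in linear time.

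For a window $W$, let $A_W$ denote the map $A$ of the suborder $P[W]$. By Theorem~\ref{thm:MS94} and Claim~\ref{claim:phi}, all inclusions among the sets $A_W(p)$ can be determined in $O(|W|^2)$ time. Let $xy\in E$, and let $p$ and $q$ be endpoints of $x$ and $y$, respectively. Claim~\ref{claim:local} states that $A(p)\subseteq A(q)$ exactly when $A_W(p)\subseteq A_W(q)$ for every window $W$ containing $x$ and $y$. We collect the answers by sorting. This determines $\prec$ between endpoints of adjacent vertices, and hence $H$, in linear time.

\textbf{Step 3} uses Theorem~\ref{thm:MS99} again; $H$ has a transitive orientation by Claim~\ref{claim:phi}. The $\prec$-predecessors of an endpoint $p$ of $x$ are the $2|D(x)|$ endpoints of elements of $D(x)$, the endpoint $x^-$ if $p=x^+$, and some endpoints of neighbors of $x$, which are known from Step~2. Adding one plus the in-degree of $p$ to their number gives $\pi_1(p)$, and adding one plus the out-degree gives $\pi_2(p)$. So the ranks of any transitive orientation of $H$ can be computed in linear time. At this point we have a trapezoid representation of $G$.

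In \textbf{Step 4}, we use a Boolean variable for each prime node, telling whether its quotient is oriented as in $T_0$ or in reverse. We also use a variable for each pair of children of a complete node, telling the direction between them. The assignments to these variables correspond to the regular orientations, and for each edge $pq$ of $H$ the statement $p\to q$ is a literal, written $[p\to q]$.

To find these literals, number the leaves so that each node is an interval of leaves, and sort the adjacency lists accordingly. Walk from each leaf $p$ to the root, moving two pointers outwards in the list of $p$. This finds, for each edge $pq$, the node to which it belongs and the child that contains $p$. At least one of any two consecutive internal nodes on the walk has an edge at $p$ belonging to it, so the walk takes $O(1+\deg_H(p))$ time. A further sort matches the two records of each edge and names the variables.

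Let $\pi_1,\pi_2$ be the ranks of $T_0$. For each $y\in V$ and $i\in\{1,2\}$, consider the disjoint sets
\[
X_i=\{q\colon qy^-\in E(H),\ \pi_i(y^-)<\pi_i(q)\},\qquad
Y=\{q'\colon q'y^+\in E(H),\ y^-\prec q'\}.
\]
List $X_i\cup Y$ as $s_1,\dots,s_k$ by increasing $\pi_i$. Introduce fresh variables $z_1,\dots,z_k$ and the clauses
\begin{equation}\label{eq:clauses}
z_j\Rightarrow z_{j+1}\quad(j<k),\qquad
[y^-\to s_j]\Rightarrow z_j\quad(s_j\in X_i),\qquad
z_j\Rightarrow\neg[s_j\to y^+]\quad(s_j\in Y).
\end{equation}
Let $\Phi$ be the conjunction of these clauses over all $y$ and $i$. Since $k\le\deg_H(y^-)+\deg_H(y^+)$, it has size $O(n+m)$. It can therefore be built and solved in linear time~\cite{APT79}. By Claim~\ref{claim:formula}, its solutions give exactly the regular orientations without obstructions.

\textbf{Step 5} takes linear time, because the tournaments have at most $|E(H)|$ edges in total. By Claim~\ref{claim:repair}, $T'$ is transitive and has no obstructions.

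In \textbf{Step 6}, let $\pi_1,\pi_2$ be the ranks of $T'$. The triangle of $y$ has base $[\pi_2(y^-),\pi_2(y^+)]$ and apex
\begin{equation}\label{eq:apex}
t(y)=\max\bigl(\{\pi_1(y^-)\}\cup\{\pi_1(q)\colon q\to y^+\text{ in }T'\}\bigr).
\end{equation}
These triangles represent $P$ by Claim~\ref{claim:triangles}. If distinct apices are wanted, we break ties by decreasing left ends of the bases; this does not change the represented order.

The final check works for any family of trapezoids with coordinates in $\{1,\dots,2n\}$. Two trapezoids meet if and only if their intervals meet on $L_1$, or meet on $L_2$, or their left ends occur in strictly opposite orders on the two lines. We list the pairs of the first two kinds by a sweep, and those of the third kind by insertion sort. This takes $O(n)$ time plus constant time per pair. We reject as soon as one list has more than $m$ pairs. Otherwise we compare the union of the lists with $E$.

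Finally, let $G$ be arbitrary. On trapezoid graphs the algorithm stops within $c(n+m)$ operations, for an absolute constant $c$. We run it with this limit, and reject if it exceeds the limit or if a subroutine fails or returns malformed output. Every simple-triangle graph is still accepted, and the final check ensures that no other graph is. We have arrived at our main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that decides in $O(n+m)$ time whether a graph is a simple-triangle graph and, if it is, constructs a representation by triangles and the ordering of their apices.
\end{theorem}

Stopping after Step~3 and checking the trapezoids gives the following.

\begin{theorem}\label{thm:trapezoid}
There is a deterministic algorithm that decides in $O(n+m)$ time whether a graph is a trapezoid graph and, if it is, constructs a representation by trapezoids.
\end{theorem}

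By Theorem~\ref{thm:invariance}, linear-interval orders can now be recognized in $O(n^2)$ time, which is linear in the size of their matrix. The same bound holds for the 12-representable graphs, since these are the complements of simple-triangle graphs~\cite{Takaoka22}.

\section{Correctness of the algorithm}\label{sec:correctness}
Throughout this section, $P$ is a partial order with incomparability graph $G$. After three preparatory claims, we show that
\begin{itemize}
\item the windows are small and determine $H$ (Claims~\ref{claim:size} and~\ref{claim:local});
\item a triangle representation yields an orientation without obstructions, and $\Phi$ detects such orientations (Claims~\ref{claim:necessity} and~\ref{claim:formula});
\item Steps~5 and~6 turn such an orientation into triangles (Claims~\ref{claim:repair} and~\ref{claim:triangles}).
\end{itemize}

\subsection{Definitions and facts}
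Given functions $\ell_i,r_i$ satisfying~\eqref{eq:rep}, write $r=(r_1,r_2)$ and define $\varphi=(\varphi_1,\varphi_2)$ by
\[
\varphi_i(p)=\max\{r_i(a)\colon a\in A(p)\},
\]
where $\max\emptyset=-\infty$. Let $T_\varphi$ direct an edge $pq$ of $H$ from $p$ to $q$ when $\varphi_1(p)<\varphi_1(q)$.

\begin{claim}\label{claim:phi}
We have $A(p)=\{a\colon r(a)\le\varphi(p)\}$. Consequently, $A(p)\subseteq A(q)$ if and only if $\varphi(p)\le\varphi(q)$, and $T_\varphi$ is a transitive orientation of $H$. All inclusions among the sets $A(p)$ can be computed from $\ell_i,r_i$ in $O(|V|^2)$ time.
\end{claim}
\begin{proof}
Clearly $r(a)\le\varphi(p)$ for $a\in A(p)$. Conversely, suppose $r(a)\le\varphi(p)$. If $A(p)\subseteq D(b)$, then $\varphi_i(p)<\ell_i(b)$ for both $i$, so $a\in D(b)$. As $A(p)$ is an intersection of such sets $D(b)$, we get $a\in A(p)$. The test for inclusion follows.

Therefore $p\to q$ in $T_\varphi$ exactly when $\varphi_1(p)<\varphi_1(q)$ and $\varphi_2(p)>\varphi_2(q)$. This relation is transitive and orients every edge of $H$.

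Finally, $A(x^+)$ consists of those $a$ with $r_i(a)<\min_{b\in U(x)}\ell_i(b)$ for both $i$. So each $A(p)$ and $\varphi(p)$ can be computed in $O(|V|)$ time, after which each inclusion takes constant time.
\end{proof}

Let $G^*$ be the intersection graph of the intervals $J(x)$.

\begin{claim}\label{claim:intervals}
If $J(x)$ lies strictly to the left of $J(y)$, then $x<y$. In particular, $G$ is a subgraph of $G^*$. The graph $G^*$ has at most $8m$ edges.
\end{claim}
\begin{proof}
Suppose $xy\in E$. Then $D(y)$ and $U(x)$ are disjoint and contain neither $x$ nor $y$. Hence $|D(y)|+1\le n-|U(x)|$, and $J(x)$ is not strictly to the left of $J(y)$. Thus, if it is, then $x$ and $y$ are comparable, and $\sigma(x)<\sigma(y)$ gives $x<y$.

Charge each edge $xy$ of $G^*$ to an end $x$ with $\deg_G(x)\ge\deg_G(y)$. The intervals meet, so $|\sigma(x)-\sigma(y)|\le\deg_G(x)+\deg_G(y)\le2\deg_G(x)$. Thus $x$ is charged at most $4\deg_G(x)$ times.
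\end{proof}

\begin{claim}\label{claim:regular}
In a regular orientation of $H$, every obstruction $(y,q,q')$ satisfies $y^-\prec q'$ and $q\prec y^+$.
\end{claim}
\begin{proof}
We first show that if $u$ and $u'$ are distinct nonadjacent neighbors of $p$, then
\begin{equation}\label{eq:forcing}
p\to u\iff p\to u'.
\end{equation}
Let $M$ be the smallest node containing $p,u,u'$. If $u$ and $u'$ are in the same child of $M$, then~\eqref{eq:forcing} follows from regularity. The vertices $p$ and $u$ cannot be in the same child, because $u'$ would be outside that module and adjacent to only one of them. The same holds for $p$ and $u'$. In the remaining case, the three vertices are in different children, which induce a path in the quotient. Then $M$ is prime, and~\eqref{eq:forcing} follows from the transitivity of its orientation.

Now let $(y,q,q')$ be an obstruction. We cannot have $q'\preceq y^-$, since this gives $q\prec y^-$. If $q'$ is adjacent to $y^-$, then two applications of~\eqref{eq:forcing} turn $y^-\to q$ into $y^-\to q'$ and then into $y^+\to q'$, a contradiction. Hence $y^-\prec q'$. Likewise, $y^+\preceq q$ gives $y^+\prec q'$. If $q$ is adjacent to $y^+$, then $q'\to y^+$ gives $q\to y^+$ and then $q\to y^-$. Both are impossible, so $q\prec y^+$.
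\end{proof}

\subsection{Main part of the proof}
We begin with Step~2.

\begin{claim}\label{claim:size}
Every clique of $G^*$ is contained in some $K_j$. Moreover,
\[
\sum_i\beta_i\le n+8m\qquad\text{and}\qquad\sum_j|W_j|^2\le72(n+8m).
\]
\end{claim}
\begin{proof}
The set $B_i$ consists of $v_i$ and its earlier neighbors in $G^*$. So each clique lies in some $B_i$, and $\sum_i\beta_i=n+|E(G^*)|\le n+8m$. Since $B_i\subseteq B_{i-1}\cup\{v_i\}$, we have $B_i\subseteq K_j$ whenever $i_{j+1}<i\le i_j$.

The same inclusion gives $\beta_{i-1}\ge\beta_i-1$. As there are $\beta_{i_j}$ indices with $i_{j+1}<i\le i_j$,
\[
\sum_{i_{j+1}<i\le i_j}\beta_i\ \ge\ \beta_{i_j}+(\beta_{i_j}-1)+\dots+1\ \ge\ \tfrac12\beta_{i_j}^2.
\]
Hence $\sum_j\beta_{i_j}^2\le2(n+8m)$. Since $|K_j|=\beta_{i_{j+1}}+\beta_{i_j}$ and $\beta_{i_s}=0$, we obtain $\sum_j|K_j|^2\le4\sum_j\beta_{i_j}^2\le8(n+8m)$. Finally, $|W_j|\le3|K_j|$.
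\end{proof}

\begin{claim}\label{claim:local}
Let $xy\in E$, let $p$ be an endpoint of $x$, and let $q$ be an endpoint of $y$. Then $A(p)\not\subseteq A(q)$ if and only if $A_W(p)\not\subseteq A_W(q)$ for some window $W$ containing $x$ and $y$.
\end{claim}
\begin{proof}
We apply Claim~\ref{claim:basic} both to $P$ and to $P[W]$. Witnesses $a,b$ for non-inclusion in $P[W]$ are also witnesses in $P$. For the converse, we must find a window containing $x$, $y$, and witnesses. We use Claims~\ref{claim:intervals} and~\ref{claim:size} throughout. In case (a) no witness is needed, and $\{x,y\}$ is a clique of $G^*$.

In case (b), let $a<x$ and $a\not<y$. Since $y\not<x$, we have $ay\in E$. If $J(a)$ meets $J(x)$, then $\{a,x,y\}$ is a clique of $G^*$ and we are done. Otherwise $J(a)$ is strictly to the left of $J(x)$, and hence so is $J(\lambda(y))$. Thus $\lambda(y)<x$ and $\lambda(y)\not<y$. So $\lambda(y)$ is a witness, and it lies in $W_j$ whenever $x,y\in K_j$. Case (c) is symmetric, with $\rho(x)$ in place of $\lambda(y)$.

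In case (d), let $a<x$, $y<b$, and $a\not<b$. Each of $a\le y$ and $x\le b$ would imply $a<b$. Each of $y<a$, $b<x$, and $b\le a$ would imply $y<x$. Therefore $ay,xb,ab\in E$. If $J(a)$ meets $J(x)$ and $J(y)$ meets $J(b)$, then $\{a,b,x,y\}$ is a clique of $G^*$ and we are done.

Suppose that $J(a)$ is strictly to the left of $J(x)$. Each of $J(y)$ and $J(b)$ meets both of these intervals, and so contains the left end of $J(x)$. Hence $x,y,b\in K_j$ for some $j$. Since $ab\in E$, the interval $J(\lambda(b))$ is also strictly to the left of $J(x)$. Thus $\lambda(b)<x$ and $\lambda(b)\not<b$, and $\lambda(b),b$ are witnesses in $W_j$. If instead $J(y)$ is strictly to the left of $J(b)$, then symmetrically $a,x,y\in K_j$ for some $j$, and $a,\rho(a)$ are witnesses in $W_j$.
\end{proof}

The next two claims show that Step~4 succeeds on every linear-interval order.

\begin{claim}\label{claim:necessity}
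If $\ell_i,r_i$ form a triangle representation of $P$, then $T_\varphi$ has no obstructions.
\end{claim}
\begin{proof}
Suppose that $(y,q,q')$ is an obstruction. Since $\varphi_1(q)>\varphi_1(y^-)$, there is $a\in A(q)\setminus D(y)$ with $r_1(a)=\varphi_1(q)$. We have
\[
r_2(a)\le\varphi_2(q)<\varphi_2(y^-)<\ell_2(y).
\]
As $a\not<y$, it follows from~\eqref{eq:rep} that $r_1(a)\ge\ell_1(y)=r_1(y)$. Using $q\prec q'$ and $q'\to y^+$, we get
\[
r_1(y)\le\varphi_1(q)\le\varphi_1(q')\qquad\text{and}\qquad r_2(y)\le\varphi_2(y^+)<\varphi_2(q').
\]
So $y\in A(q')$ by Claim~\ref{claim:phi}, and $A(y^+)\subseteq A(q')$ by Claim~\ref{claim:basic}. This is impossible, because $q'$ and $y^+$ are adjacent in $H$.
\end{proof}

\begin{claim}\label{claim:formula}
The assignment describing a regular orientation extends to a solution of $\Phi$ if and only if the orientation has no obstructions.
\end{claim}
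\begin{proof}
Fix $y$, and let $\pi_1,\pi_2$ be the ranks of $T_0$. By~\eqref{eq:ranks}, the sets $X_1$ and $X_2$ partition the neighborhood of $y^-$. By Claim~\ref{claim:regular}, every obstruction $(y,q,q')$ has $q\in X_i$ for some $i$, and $q'\in Y$. For any $q\in X_i$ and $q'\in Y$, we have
\[
\pi_{3-i}(q)<\pi_{3-i}(y^-)<\pi_{3-i}(q').
\]
Hence $q\prec q'$ if and only if $\pi_i(q)<\pi_i(q')$. So the obstructions with this $y$ and with $q\in X_i$ correspond to the pairs $h<j$ such that $s_h\in X_i$, $s_j\in Y$, $y^-\to s_h$, and $s_j\to y^+$.

If such a pair exists, the clauses~\eqref{eq:clauses} force $z_j$ to be both true and false. If none exists, we satisfy them by making $z_j$ true exactly when $y^-\to s_h$ for some $h\le j$ with $s_h\in X_i$.
\end{proof}

It remains to justify Steps~5 and~6.

\begin{claim}\label{claim:repair}
If $T$ is a regular orientation without obstructions, then the orientation $T'$ produced by Step~5 is transitive and has no obstructions.
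\end{claim}
\begin{proof}
Transitivity follows from Theorem~\ref{thm:gallai}. We can change the complete nodes one at a time, and every intermediate orientation is regular. So it suffices to show that changing a single complete node $M$ creates no obstruction. Suppose that $(y,q,q')$ is an obstruction after the change and that there was none before. Then $y^-q$ or $q'y^+$ belongs to $M$.

Suppose that $y^-q$ belongs to $M$. The vertices $y^-$ and $q$ are in different children, so every element of $M$ is adjacent to at least one of them. By Claim~\ref{claim:regular}, $q'$ is above both. Hence $q'\notin M$, and by~($*$) it is above all of $M$. In particular, the edge $q'y^+$ has not changed direction. The child containing $y^-$ is not last in the new order, so it was not a sink of the old tournament. Thus before the change we had $y^-\to u$ for some $u\in M$, and $(y,u,q')$ was an obstruction, a contradiction.

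Suppose that $q'y^+$ belongs to $M$. Now $q$ is below both $q'$ and $y^+$. As before, it is outside $M$ and below all of $M$, and the edge $y^-q$ has not changed direction. The child containing $y^+$ is not first, so it was not a source. Thus we had $u\to y^+$ for some $u\in M$, and $(y,q,u)$ was an obstruction, again a contradiction.
\end{proof}

\begin{claim}\label{claim:triangles}
Let $T'$ be a transitive orientation without obstructions, with ranks $\pi_1,\pi_2$, and define $t$ by~\eqref{eq:apex}. Then $x<y$ if and only if $t(x)<t(y)$ and $\pi_2(x^+)<\pi_2(y^-)$.
\end{claim}
\begin{proof}
By~\eqref{eq:ranks}, we have $\pi_1(v^-)\le t(v)<\pi_1(v^+)$ for every $v$. If $x<y$, then $x^+\prec y^-$, and both inequalities follow.

Conversely, suppose that $\pi_2(x^+)<\pi_2(y^-)$ and $x\not<y$. We show that $t(y)\le t(x)$. By~\eqref{eq:prec} and~\eqref{eq:ranks}, we have $y^-\to x^+$. For any $q$ with $q\to y^+$,
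\[
\pi_2(x^+)<\pi_2(y^-)<\pi_2(y^+)<\pi_2(q),
\]
so $x^+\prec q$ or $q\to x^+$. The former would make $(y,x^+,q)$ an obstruction. Thus every endpoint occurring in the maximum that defines $t(y)$ is an in-neighbor of $x^+$, and $t(y)\le t(x)$.
\end{proof}

In Theorem~\ref{thm:char}, Claims~\ref{claim:phi} and~\ref{claim:necessity} show that (i) implies (ii). Claim~\ref{claim:repair} shows that (ii) implies (iii), and Claim~\ref{claim:triangles} shows that (iii) implies (i). Together with Theorem~\ref{thm:invariance} and Section~\ref{sec:algorithm}, the claims above also complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:trapezoid}.

\section{The isomorphism problem}\label{sec:iso}
The absence of obstructions restricts how the children of a complete node can be attached to the rest of the order. This lets us arrange all but four of them canonically. The remaining symmetry is handled by the following result.

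\begin{theorem}[Luks~\cite{Luks82}]\label{thm:luks}
Given two colorings of a finite set and generators of a permutation group on it whose composition factors have order $2$ or $3$, one can decide in polynomial time whether some element of the group carries the first coloring to the second.
\end{theorem}

A \emph{linked tree} is a rooted tree with labeled internal nodes, a partial order on the children of each internal node, and a multiset of colored arcs between leaves. Loops are allowed. Isomorphisms must preserve all these data. A linked tree is \emph{thin} if each of its orders on children is of one of two kinds:
\begin{itemize}
\item an antichain of at most four elements placed below a chain (either part may be empty);
\item an order whose incomparability graph is prime and transitively orientable.
\end{itemize}

\begin{claim}\label{claim:thin}
Isomorphism of thin linked trees can be decided in polynomial time.
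\end{claim}
\begin{proof}
The isomorphisms between two orders of the same kind can be listed in polynomial time, and each automorphism group embeds in the symmetric group $S_4$. This is clear for the first kind. An order of the second kind gives two linear orders, by adding one of the two transitive orientations of its incomparability graph. An isomorphism must map a chosen one of these to one of the two on the other side, so there are at most two candidates.

Ignore the arcs for the moment. Working upwards from the leaves, we decide for each pair of subtrees whether they are isomorphic, and record an isomorphism if so. If the whole trees are isomorphic, we identify them. For each node, and each automorphism of the order on its children that sends every child to one with an isomorphic subtree, take one extension to the tree that fixes everything outside the subtree of that node. These extensions generate the automorphism group $\Gamma$ of the tree. By induction on the height, $\Gamma$ is an iterated extension of subgroups of $S_4$, so its composition factors have order $2$ or $3$. Now color each ordered pair of leaves by the multiset of colors of the arcs from the first leaf to the second, once for each tree. Apply Theorem~\ref{thm:luks} to the action of $\Gamma$ on these pairs.
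\end{proof}

Let $P$ be a linear-interval order with colored elements. Let $H_0$ be the incomparability graph of the distinct sets $A(p)$, ordered by inclusion. We define a linked tree $\mathcal{T}(P)$ on the modular decomposition tree of $H_0$. Each internal node is labeled complete, edgeless, or prime. Its children are ordered by inclusion of their members, which is well defined by~($*$). Each $x\in V$ gives an arc, with the color of $x$, from the \emph{tail} $A(x^-)$ to the \emph{head} $A(x^+)$.

This construction involves no choices. Conversely, $\mathcal{T}(P)$ determines the inclusions between its leaves, and hence determines $P$ by Claim~\ref{claim:basic}(a). So two colored orders are isomorphic if and only if their linked trees are. Since $\varphi(p)$ depends only on $A(p)$, Claims~\ref{claim:phi} and~\ref{claim:necessity} give a transitive orientation of $H_0$ in which there is no configuration
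\begin{equation}\label{eq:forbidden}
A(y^-)\to B\subsetneq B'\to A(y^+).
\end{equation}
In particular, only the complete nodes can prevent $\mathcal{T}(P)$ from being thin.

\begin{claim}\label{claim:special}
For every complete node $M$, we can select in polynomial time a set of at most four \emph{special} children, invariantly under isomorphisms, with the following property. Call the other children \emph{ordinary}, and consider the arcs with exactly one end in a given ordinary child. Their other ends, taken over all ordinary children, lie outside $M$ and form a chain $Z_M$ under inclusion.
\end{claim}
\begin{proof}
The ends of an arc are comparable, so no arc joins two different children of $M$. By~($*$), an arc leaving a child has its head above all of $M$, and an arc entering a child has its tail below all of $M$.

Say that two leaving arcs \emph{conflict} if their heads are incomparable. The conflict \emph{involves} the one or two children that contain their tails. Fix a transitive orientation of $H_0$ without~\eqref{eq:forbidden}; it orders the children of $M$ linearly. Let the arcs of $y$ and $z$ conflict, with $A(z^+)\to A(y^+)$. If the child containing $A(y^-)$ were not last, any $B$ in a later child would give
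\[
A(y^-)\to B\subsetneq A(z^+)\to A(y^+).
\]
Hence the last child is involved in every conflict. If there is a conflict, declare special those children that are involved in every conflict. There are one or two of them, and no conflict remains among the arcs leaving the other children.

Symmetrically, two entering arcs conflict if their tails are incomparable, and then the first child contains the head of one of them. The same rule adds at most two more special children. The rule does not refer to the orientation, so it is invariant. The remaining heads form a chain above $M$, and the remaining tails form a chain below $M$.
\end{proof}

\begin{theorem}\label{thm:iso}
Isomorphism of simple-triangle graphs can be decided in polynomial time.
\end{theorem}
\begin{proof}
We first treat two colored linear-interval orders $P$ and $P'$. Compute the special children and the chains $Z_M$ in $\mathcal{T}(P)$ and $\mathcal{T}(P')$. We then make both trees thin in rounds $h=1,2,\dots$, where round $h$ changes the orders at the complete nodes of height $h$.

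For each ordinary child $C$ of such a node $M$, let $\mathcal{T}_C$ be the current subtree at $C$, with the arcs inside it. Represent each arc having just one end in $C$ by a loop at that end. The color of the loop records the color of the arc, its direction, and the position of its other end in $Z_M$. The earlier rounds have made $\mathcal{T}_C$ thin. Using Claim~\ref{claim:thin}, divide all the $\mathcal{T}_C$ of this round, from both trees, into isomorphism classes, and number the classes. At $M$, arrange the ordinary children in a chain by class number, breaking ties arbitrarily, and place the special children below them as an antichain. The label of $M$ is kept.

We show that a round does not affect whether the two trees are isomorphic. An isomorphism after the round is also one before it, as we see by forgetting the new orders. Conversely, let $f$ be an isomorphism before the round. It is an isomorphism of the original trees as well, so it preserves special children and maps each $Z_M$ onto $Z_{f(M)}$ in order. Hence $\mathcal{T}_C\cong\mathcal{T}_{f(C)}$, and $f$ respects the new orders except possibly at ties.

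Suppose that two ordinary siblings $C,C'$ are tied, and let $g\colon\mathcal{T}_C\to\mathcal{T}_{C'}$ be an isomorphism. Apply $g$ on $C$, its inverse on $C'$, and the identity elsewhere. This is an automorphism of the tree before the round: no arc joins $C$ to $C'$, and the loops record the outer ends of all other arcs at $C$ and $C'$. Nodes of height $h$ have disjoint subtrees, so such exchanges at different nodes do not interfere. Composing $f$ with them corrects all ties. After the last round both trees are thin, and Claim~\ref{claim:thin} decides whether $P\cong P'$.

Now take two simple-triangle graphs. We classify the subgraphs induced by the nodes of their modular decomposition trees up to isomorphism, in order of increasing size. Two of these subgraphs are isomorphic exactly when their quotients, with each child colored by its class, are isomorphic. For complete or edgeless quotients we only count colors. A prime quotient is isomorphic to an induced subgraph, so it is a simple-triangle graph. By Theorems~\ref{thm:gallai} and~\ref{thm:invariance}, its complement has exactly two transitive orientations, and both are linear-interval orders. To compare two colored prime quotients, we therefore fix one such order for the first and test it against both orders for the second.
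\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Simple-triangle graphs and trapezoid graphs can both be recognized in time linear in the size of the input, as interval graphs and permutation graphs can. The two classes differ with respect to isomorphism, which is polynomial for the former (Theorem~\ref{thm:iso}) and isomorphism-complete for the latter~\cite{Takaoka15}. This settles the first two of the three problems posed in~\cite{Takaoka20}. We close with the third and with two that arise from our results.
\begin{itemize}
\item Determine the minimal forbidden induced subgraphs of simple-triangle graphs.
\item Can linear-interval orders be recognized in time linear in the number of elements and \emph{comparable} pairs?
\item Can isomorphism of simple-triangle graphs be decided in linear time, or at least without group-theoretic algorithms?
\end{itemize}

\end{document}
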